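# Good Σ₁-wellorders up to M₁^#, and at ω₂ with a supercompact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lücke and Schlicht determined the cardinals κ at which L[U] has a good Σ₁(κ)-wellorder of 𝒫(κ). We extend their classification to every iterable 1-small extender model, including M₁. We show that it fails in every other iterable extender model with a measurable cardinal. We also give an exact criterion for ordinal parameters at non-Mahlo cardinals. Finally, we answer one of their questions: a good Σ₁(ω₂)-wellorder of 𝒫(ω₂) is consistent with a supercompact cardinal.

## 1. Introduction

A class is Σ₁(a) if it is defined by a Σ₁-formula with parameter a. A wellorder is a *good Σ₁(a)-wellorder* if its set of proper initial segments is Σ₁(a). We call b *recognizable from a* if {b} is Σ₁(a). Such a set b may be used as an extra parameter in Σ₁(a) definitions.

Let δ₀ < δ₁ be the first two measurable cardinals, with a missing one read as ∞. Consider this statement.

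> **(LS)** For every uncountable cardinal κ, there is a good Σ₁(κ)-wellorder of 𝒫(κ) if and only if either κ < δ₀, or κ ∈ {ν, ν⁺} for some cardinal ν < δ₁ of cofinality δ₀.

### Previous results

The main theorem of Lücke and Schlicht [LS] is that (LS) holds in L[U]. (They also include the classical case κ = ω.) They further prove (LS) in the Dodd–Jensen core model and in L[U₀,U₁]. The strongest related results I know of are these.

* Lücke, Schindler and Schlicht [LSS] obtain a good Σ₁(ω₁)-wellorder of H(ω₂) in M₁. They show that a Woodin cardinal below a measurable cardinal δ rules out both Σ₁(ω₁)- and Σ₁(δ)-wellorders of the reals.
* Lücke and Müller [LM, Theorem 7.1] remove the word "good" from the negative half of (LS).
* Welch [W, Lemma 2.10] obtains good wellorders in core models, with a segment of the extender sequence as an extra parameter.
* Schlutzenberg [S1, §5] proves that M₁ has a good Σ₁(κ,z)-wellorder of H(κ⁺) for **some** z ∈ H(κ), whenever κ is uncountable and not a limit of measurables. He also shows that this is impossible at limits of measurables.

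The last two results do not say when the extra parameter can be removed above a measurable cardinal.

### New results

An *extender model* is a proper class premouse in the sense of [St1] whose set-sized initial segments are fully iterable. A premouse P is *1-small* if P|crit(E) has no Woodin cardinal for any extender E on its sequence. Examples are L[U], L[U₀,U₁] and M₁.

**Theorem A.** (LS) holds in every 1-small extender model. Conversely, every extender model that has a measurable cardinal and satisfies (LS) is 1-small.

The positive half follows from a criterion that also handles ordinal parameters.

**Theorem B.** The following hold in every 1-small extender model, for every uncountable cardinal κ.

1. Let p ⊆ κ be finite, and suppose that p = ∅ or κ is not Mahlo. Then these are equivalent:
   * (a) There is a good Σ₁(κ,p)-wellorder of 𝒫(κ).
   * (b) Some wellorder of 𝒫(κ) is Σ₁(κ,p).
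   * (c) For every normal measure U on a cardinal below κ, the ultrapower map $j_U$ moves some element of p ∪ {κ}.
2. Statement (a) holds for some finite set of ordinals p if and only if there are only finitely many measurables below κ.

For example, in L[U] and for α < κ = δ₀⁺⁺, there is a good Σ₁(κ,α)-wellorder of 𝒫(κ) exactly when $j_U(\alpha)\ne\alpha$. I do not know whether (c) implies (a) for Mahlo κ and arbitrary p.

The last theorem answers Question 3 of [LS].

**Theorem C.** If δ is supercompact, then some poset of size less than δ forces that there is a good Σ₁(ω₂)-wellorder of 𝒫(ω₂). In particular, δ remains supercompact in the extension.

The main step for Theorems A and B is Proposition 7. An ordinal moved by a measure leaves only finitely many possible positions for that measure, and every member of a finite Σ₁ set of ordinals is recognizable.

## 2. The obstruction

The following ZFC lemma is essentially [LM, Theorem 7.1(i)].

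**Lemma 1.** Let U be a normal measure on μ < κ, and suppose that $j=j_U$ fixes κ and p. Then no wellorder of 𝒫(κ) is Σ₁(κ,p).

*Proof.* Let $C=\{j^n(\mu):n<\omega\}$, and let A be the set of subsets of κ that differ finitely from C. Since j(C) = C∖{μ}, we have j(A) = A.

Suppose that ◁ is a Σ₁(κ,p) wellorder of 𝒫(κ). Upward absoluteness gives j(◁) ⊆ ◁, so j fixes the ◁-least x ∈ A. As x is a countable set of ordinals, j[x] = j(x) = x, and hence j fixes x pointwise. But x meets C. ∎

## 3. Candidates and comparison

Our conventions for premice and normal iteration trees are those of [St1]. We write o(P) for the height of P, P|γ for its level γ, and P‖γ for that level without its top extender.

A *total extender of P* is an extender on the sequence of P that measures all subsets of its critical point in P. If γ is a cardinal of P, the total extenders of P|γ are total in P, by acceptability. We identify a normal measure with its trivial completion. Recall that lh(E) has the same cardinality as the natural length ν(E) < lh(E), so it is never a true cardinal.

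**Lemma 2.** Let E be on the sequence of P, with critical point μ. Suppose that the total extenders of P|μ have only finitely many critical points. Then E is a normal measure, and no total extender of P‖lh(E) has critical point μ.

*Proof.* Suppose that G is a total extender of P‖lh(E) with critical point μ. By coherence, G is a total extender of $i_E(P|\mu)$. By reflection, the critical points of total extenders of P|μ are unbounded in μ, a contradiction. If E were not a normal measure, the initial segment condition would provide such a G. ∎

Call a premouse *simple* if it is passive and 1-small, satisfies ZFC⁻ (with Collection), has a largest cardinal, and has only finitely many total extenders. By Lemma 2, these are normal measures with distinct critical points, which we call its *measurables*. Non-dropping iteration maps on a simple premouse are elementary, so its non-dropping iterates are simple.

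### Weak iterability

We use a form of Π¹₂-iterability; compare [St2]. Let K be a premouse of height δ with no largest cardinal. Let Q(K) be the least level $J_\alpha(K)$, if there is one, that projects below δ or defines a failure of the Woodinness of δ. We need two standard facts about a normal tree 𝒯 on a simple premouse.

**(Q1)** Let P be a wellfounded model of 𝒯, reached using extenders of length less than δ ≤ o(P). If P|δ has no largest cardinal, then Q(P|δ) exists and is an initial segment of P.

Indeed, if the branch to P drops, then P projects below δ. Otherwise P is simple, so either δ is not a cardinal of P or P|δ has only finitely many total extenders. In each case some level of P projects below δ or refutes Woodinness. By 1-smallness, the first such level has no extenders indexed at or above δ.

**(Q2)** If 𝒯 has limit length and common part M(𝒯), then at most one cofinal branch model has Q(M(𝒯)) as an initial segment of its wellfounded part. This is branch uniqueness [St1, §6], and it also holds in generic extensions.

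A putative normal tree is *guided* if it chooses such a branch at each limit stage. A guided tree is *bad* if one of the following holds:

* its last model is illfounded;
* it has limit length and Q(M(𝒯)) exists, but there is no branch as in (Q2), even after 𝒯 and Q(M(𝒯)) are collapsed to be countable.

The existence of such a branch is Σ¹₁ in the codes. So any transitive ZFC⁻ model containing 𝒯 and Q(M(𝒯)) decides it correctly, and "N has a bad tree" is Σ₁. If the branch exists after the collapse, it lies in the ground model, by (Q2) and homogeneity.

By (Q1) and (Q2), guided trees on a fully iterable simple premouse follow its strategy. Hence none of them is bad, and Q(M(𝒯)) exists for each of them that has limit length.

A simple premouse N is *weakly iterable* if no countable premouse that embeds elementarily into N has a bad tree. Taking a countable hull shows that N itself then has no bad tree.

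**Standing assumptions for the rest of §3 and for §§4–5.** We work inside a 1-small extender model M. The cardinal κ is uncountable and has only finitely many measurables below it.

By Lemma 2, the total extenders of M with critical point below κ are normal measures U₁,…,Uₙ on cardinals μ₁ < … < μₙ. Put θ = κ⁺⁺ and R = M|θ. Both R and M|κ⁺ are simple.

A *candidate* is a weakly iterable simple premouse of size κ whose largest cardinal is κ.

**Lemma 3.** Weak iterability is Δ₁(κ), so the class of candidates is Σ₁(κ). If κ < γ < κ⁺ and M‖γ ≺ M|κ⁺, then M‖γ is a candidate.

*Proof.* The codes of countable premice with a bad tree form a Σ¹₂ set. This set is the projection of its Shoenfield tree on ω × κ. So N fails to be weakly iterable exactly when the following tree is illfounded: the tree of attempts to build a code, a Shoenfield witness for it, and an elementary embedding of the coded premouse into N. That is a Δ₁ property of (κ,N).

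A countable premouse that embeds into M|κ⁺ is fully iterable in V. It therefore has no bad tree in V. Since badness is Σ₁, it has none in M. ∎

We now compare R with a candidate N by least disagreement. Let 𝒯 and 𝒮 be the padded trees on R and N. Write $R_\alpha,N_\alpha$ for their models and $i_{\alpha\beta},k_{\alpha\beta}$ for their maps. For an uncountable cardinal χ, call a side *long at χ* if it uses χ many extenders of length less than χ.

**Lemma 4.** The comparison terminates. Let W be the last model of 𝒮.

1. 𝒮 does not drop, and W is an initial segment of the last model of 𝒯.
2. Both trees are linear and use only normal measures. A measure on μ that is used has length $(\mu^{++})^W$, read as o(W) if this does not exist.
3. Each tree consists of finitely many *blocks*, each of which iterates a single measure and its images.
4. If a side is long at χ, then χ is the critical point of a total extender of its model at stage χ, and a club in χ consists of inaccessibles of W.
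5. Suppose a side is not long at χ, and its model has height at least χ after all extenders of length less than χ have been used. Then it has not dropped up to that point.
6. If χ is regular, at most one side is long at χ. If χ ≤ θ is a double successor cardinal, 𝒮 is not long at χ.

*Proof.* We use guided trees. The tree on R can always be continued, because R is iterable in V and the required branches lie in M. At a limit stage, (Q1) applied to the current model of 𝒯 shows that the lined-up part K has a structure Q(K). Since N has no bad tree, 𝒮 can be continued too.

By the comparison lemma [St1, Theorem 3.11], the process terminates. One last model is a non-dropping iterate and is an initial segment of the other. Until (1) is proved, let W denote this simple model.

(2) Let E be used, with critical point μ. Then lh(E) is a cardinal of W or equals o(W). The model from which E is taken agrees with W below lh(E). By Lemma 2, E is a normal measure, so its length is as stated. The critical points are limit cardinals of W and increase with the stage. Hence each extender is applied to the current model.

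(3) Suppose that a side has been iterating a measure E, whose current image is E\*, and next uses F ≠ E\*.

If lh(F) > lh(E\*), then E\* is left behind as a total extender of W. This happens only finitely often.

Suppose that lh(F) < lh(E\*). In the model to which E was applied, the total extenders below E are finite in number and indexed below crit(E), by Lemma 2. By elementarity and Lemma 2, they are also all the total extenders below E\* in the current model. So F causes a drop. This too happens only finitely often.

(4) By (3), the extenders of length less than χ end with a block of length χ. Its critical points form a club in χ, and at stage χ its measure is on χ.

(5) A drop caused by E goes to a sound level projecting to at most crit(E). If lh(E) < χ, this level has size less than χ. So does any iterate of it by fewer than χ normal measures.

(6) Suppose both sides are long at a regular χ. Take an elementary submodel X of a large H(Θ) that contains the comparison and has X ∩ χ = α < χ. By (2) and (3), both sides use a measure on α at stage α.

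Let A ∈ 𝒫(α) ∩ W. On each side, A is the image of a subset of an earlier critical point, and that subset belongs to X. Thus $i_{\alpha\chi}(A)$ and $k_{\alpha\chi}(A)$ belong to X. Both have trace A on α, so they are equal. The two measures used at stage α therefore agree, which is impossible at a least disagreement.

Now suppose that 𝒮 is long at χ = ρ⁺⁺ ≤ θ. Then 𝒯 is not, and by (5) it does not drop before stage χ. It has used only images of measures on cardinals at most ρ, so GCH gives $i_{0\chi}(\rho^+)<\chi$. Thus $R_\chi|\chi$ has a largest cardinal. But the lengths used by 𝒮 are cardinals of $R_\chi|\chi$ and are cofinal in χ, a contradiction.

(1) By (6) at θ, the last model of 𝒮 has size less than θ. No non-dropping iterate of R can be an initial segment of it. ∎

## 4. One parameter suffices

Let B = M|lh(Uₙ), or B = ∅ if n = 0. The next result is a case of Schlutzenberg's theorem [S1], with the parameter made explicit. We need this particular parameter, so we include a proof.

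**Proposition 5.** There is a good Σ₁(κ,B)-wellorder of 𝒫(κ).

*Proof.* Let 𝒞 be the set of candidates that extend B and have exactly the total extenders U₁,…,Uₙ. By Lemma 3, 𝒞 is Σ₁(κ,B), and every subset of κ belongs to a member of 𝒞. We show that ∈ linearly orders 𝒞.

Let N ∈ 𝒞. The first extender used by 𝒮 would have to be some $U_m$, but R and N agree on these. So 𝒮 is trivial and W = N. Every length used by 𝒯 is then less than κ or equal to o(N). Let $\mathcal T_N$ be the part of 𝒯 using lengths less than κ, and let $P_N$ be its last model. Then $N=P_N\|o(N)$.

Let N ≠ N′ be in 𝒞. If $\mathcal T_N=\mathcal T_{N'}$, then the shorter of N and N′ belongs to the other.

Otherwise the trees first differ at a common model P. By symmetry, assume that $\mathcal T_N$ uses E there, while $\mathcal T_{N'}$ either stops or uses a longer extender. Let γ be κ in the first case and the longer length in the second. Then γ is a cardinal of N′, and N′|γ = P‖γ.

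So E lies on the sequence of N′ above B, and is therefore not total in N′. Consequently $\mathcal T_N$ drops at this stage to a proper initial segment Q of N′|γ. By Lemma 4(3), the rest of $\mathcal T_N$ is determined by Q and finitely many ordinals at most κ. The ZFC⁻ model N′ can compute this iteration. Hence $P_N\in N'$, and so N ∈ N′.

For x ⊆ κ, let $N_x$ be the least member of 𝒞 containing x. Order 𝒫(κ) first by $N_x$ and then by the order of constructibility of $N_x$.

If y ∈ N ∈ 𝒞, the set of predecessors of y is computed absolutely from y, N and 𝒞 ∩ N. Every element of N has size at most κ, so by Lemma 3 membership in 𝒞 is Δ₁(κ,B) for elements of N. Thus "N ∈ 𝒞 and Z = 𝒞 ∩ N" is Σ₁(κ,B), and the wellorder is good. ∎

## 5. Eliminating the parameter

**Lemma 6.** Let N be a candidate, and suppose that κ is Mahlo neither in M nor in N. Then there is τ < κ such that 𝒯 up to stage τ does not drop, uses only lengths less than κ, and satisfies
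$$N|\kappa=R_\tau|\kappa .$$
Moreover, every function in N from an ordinal less than κ into κ belongs to $R_\tau$.

*Proof.* **Step 1.** *If a non-dropping iteration of R or N uses fewer than κ measures, each of length less than κ, then κ is not Mahlo in its last model.*

We use induction on the length. Consider a successor step j: P → P′ with critical point ε.

* If j(κ) = κ, use elementarity.
* If j[κ] ⊆ κ < j(κ), then P contains a cofinal map c: ε → κ. The map j∘c = j(c)↾ε makes κ singular in P′.
* Otherwise let ξ < κ be least with j(ξ) ≥ κ. Then P contains κ many functions f: ε → ξ. By acceptability, κ is a successor cardinal of M, so j[ξ] is bounded by some ζ < κ. The maps j∘f are κ many functions from ε to ζ in P′. By acceptability, κ is a successor cardinal of P′.

At a limit step λ, write $j_{\beta\gamma}$ for the iteration maps. Wellfoundedness gives β < λ with $j_{\beta\gamma}(\kappa)=\kappa$ for all γ ∈ [β,λ). It suffices to show that $j_{\gamma\lambda}(\xi)<\kappa$ for all such γ and all ξ < κ, since then $j_{\beta\lambda}(\kappa)=\kappa$.

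If κ is regular, note that $j_{\gamma\lambda}(\xi)$ is the union of the sets $j_{\gamma'\lambda}[j_{\gamma\gamma'}(\xi)]$ for γ ≤ γ′ < λ. Each of them has size less than κ.

If κ is singular, let ε < κ bound those measurables of the γ-th model that are below κ. Each ordinal below $j_{\gamma\lambda}(\xi)$ is represented by finitely many critical points and a function $[\varepsilon]^{<\omega}\to\xi$. There are fewer than κ such representations.

**Step 2.** *Neither side is long at κ.*

Suppose that κ is regular and one side is long at κ. By Lemma 4(5) and 4(6), Step 1 applies to the other side. So κ is not Mahlo in that side's model at stage κ. This model agrees with W below κ, which contradicts Lemma 4(4).

Suppose that κ is singular. Choose χ = ρ⁺⁺ < κ with ρ above the measurables of N. By Lemma 4(6), 𝒮 uses fewer than χ extenders of length less than χ. After these, all total extenders of its model still have length less than χ, by counting functions. So 𝒮 never moves again, and by Step 1, κ is not Mahlo in W.

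If 𝒯 were long at κ, then κ would be Mahlo in $R_\kappa$, by Lemma 4(4). This is impossible, since $W|\kappa=R_\kappa|\kappa$ and $\mathcal P(\kappa)\cap W\subseteq R_\kappa$.

Let τ < κ be the first stage after all extenders of length less than κ have been used. Then $R_\tau|\kappa=N_\tau|\kappa$. By Lemma 4(5), 𝒯 has not dropped.

**Step 3.** *𝒮 does not move before τ.*

This is a hull argument in the style of Kunen [Ku]. Suppose that 𝒮 first moves at stage α < τ, using the measure D on ε. Put $i=i_{0\tau}$, $k=k_{0\tau}$ and η = k(ε).

The ordinal $k((\varepsilon^+)^N)$ has cardinality at most $|(\varepsilon^+)^N|+|\tau|<\kappa$. So k(D) is indexed below κ and is a total extender of $R_\tau$. Hence η = i(μ) for a measurable μ of R.

Let $\lambda=(\eta^+)^{R_\tau}$. The maps i and k embed M|μ⁺ and $N|(\varepsilon^+)^N$ elementarily into $R_\tau|\lambda$. Each map is continuous at every limit ordinal whose cofinality in its base model is not one of that model's measurables. Thus both ranges are cofinal in λ, and cf(λ) = μ⁺.

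Choose an infinite regular σ < μ different from the true cofinalities of the finitely many measurables of R and N. Both ranges are closed under suprema of increasing σ-sequences below λ. So their intersection is cofinal in λ. Therefore
$$X=\{x\in M|\mu^+ : i(x)\in\operatorname{ran}(k)\}$$
is an elementary submodel of M|μ⁺ that is cofinal in μ⁺.

Take γ ∈ X with |X ∩ γ| = μ. Since X contains a bijection from μ to γ, the set X ∩ μ is unbounded in μ. Now ran(k) ∩ η = ε, so i[μ] ⊆ ε ⊆ ran(k). Hence μ ⊆ X, and so X = M|μ⁺.

Every element x of $i_{0\alpha}(M|\mu^+)$ has the form $i_{0\alpha}(f)(a)$, where f ∈ M|μ⁺ and a is a finite set of critical points used before α. We have a ⊆ ε, and $i_{\alpha\tau}$ is the identity on ε. So
$$i_{\alpha\tau}(x)=i(f)(a)\in\operatorname{ran}(k).\tag{1}$$

In particular, $i_{\alpha\tau}$ maps the ordinals below $i_{0\alpha}(\mu)$ into ε, so $i_{0\alpha}(\mu)\le\varepsilon$. Since this ordinal is sent to η > ε, we get $i_{0\alpha}(\mu)=\varepsilon=\operatorname{crit}(i_{\alpha\tau})$. Thus 𝒯 also uses a measure E on ε. By Lemma 4(2), it does so at stage α.

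For A ∈ 𝒫(ε) ∩ W, the set $i_{\alpha\tau}(A)$ lies in ran(k) by (1), and its trace on ε is A. So it equals k(A). Therefore E = D, a contradiction.

Thus $N_\tau=N$, which gives the first assertion. If κ is regular, the functions in the second assertion belong to N|κ. If κ is singular, all total extenders of N have length less than κ. Then 𝒮 is trivial, and Lemma 4(2) gives $N=R_\tau\|o(N)$. ∎

**Proposition 7.** Suppose that κ is not Mahlo, that p ⊆ κ is finite, and that each $j_{U_m}$ moves some $q_m\in p\cup\{\kappa\}$. Then B is recognizable from (κ,p).

*Proof.* Let $U_1,\dots,U_r$ be those of the measures that are indexed below κ. Call a candidate N *suitable* if κ is not Mahlo in N and N|κ has exactly r total extenders. Write these as $D^N_1,\dots,D^N_r$, with critical points $\varepsilon^N_1<\dots<\varepsilon^N_r$. By Lemma 6,
$$\varepsilon^N_l=i_{0\tau}(\mu_l)\qquad(1\le l\le r).\tag{2}$$

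We show by induction on m ≤ r that $\mu_m$ is recognizable from (κ,p). Let $Z_m$ be the set of ordinals $\varepsilon^N_m$, where N ranges over suitable candidates such that:

* $\varepsilon^N_l=\mu_l$ for all l < m;
* N contains a sequence of length $q_m+1$ of functions $\varepsilon^N_m\to q_m$ that is strictly increasing modulo $D^N_m$.

By Lemma 3 and the induction hypothesis, $Z_m$ is Σ₁(κ,p). Since $j_{U_m}(q_m)>q_m$, such a sequence exists for $U_m$ in H(κ⁺). So the candidates M‖γ ≺ M|κ⁺ witness that $\mu_m\in Z_m$.

*We claim that $Z_m$ is finite.* Let $R^\beta$ and $j_{\beta\gamma}$ be the models and maps of the iteration of R by $U_m$ alone. Let N satisfy the conditions above.

By (2), 𝒯 does not use $U_1,\dots,U_{m-1}$. So up to stage τ it consists of some number β of steps with $U_m$, followed by finitely many blocks with larger critical points. These later blocks form an internal iteration of $R^\beta$. Hence
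$$R_\tau\subseteq R^\beta,\qquad D^N_m=j_{0\beta}(U_m),\qquad \varepsilon^N_m=j_{0\beta}(\mu_m).$$
By Lemma 6, the functions in the increasing sequence belong to $R^\beta$. Therefore $j_{\beta,\beta+1}(q_m)>q_m$.

Only finitely many β have this property. If β₀ < β₁ < … all had it and λ were their supremum, then the ordinals $j_{\beta_l\lambda}(q_m)$ would strictly decrease. This proves the claim.

Let $s=|Z_m|$, and suppose that $\mu_m$ is the t-th element of $Z_m$. Then $\mu_m$ is the unique x satisfying
$$\exists x_1<\dots<x_s\ \big(x_1,\dots,x_s\in Z_m\ \wedge\ x=x_t\big).$$
This formula is Σ₁(κ,p), which completes the induction.

Suppose that N is suitable and $\varepsilon^N_l=\mu_l$ for all l ≤ r. By (2), 𝒯 is trivial before τ, so N|κ = M|κ. Such N exist, so M|κ is recognizable. If r = n, then B is recognizable too.

If r < n, then κ = μₙ⁺. Here we use a theorem of Steel, stated in [S2, §1]:

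> Let P be a (0,ω₁+1)-iterable premouse with no largest cardinal. Suppose P satisfies that E is a total wellfounded extender, ν(E) is regular, and P‖ν(E) = Ult(P,E)‖ν(E). Then E is on the sequence of P.

It follows that Uₙ is the unique normal measure D on μₙ with Ult(M|κ,D)‖κ = M|κ. Since 𝒫(μₙ) ⊆ M|κ, this condition is Σ₁ in M|κ. Finally, B is obtained by cutting this ultrapower at its successor of κ and adding the trivial completion of D. So B is recognizable. ∎

## 6. Proofs of Theorems A and B

We use Kunen's lemma [Ka, Lemma 19.17]: for each ordinal α, only finitely many measurable cardinals carry a normal measure whose ultrapower map moves α.

*Proof of Theorem B.* (1) Clearly (a) implies (b), and (b) implies (c) by Lemma 1.

Assume (c). By Kunen's lemma there are only finitely many measurables below κ. If κ is not Mahlo, Propositions 5 and 7 give (a). If κ is Mahlo and p = ∅, then (c) says that there are no measurables below κ. So B = ∅, and Proposition 5 gives (a).

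(2) Necessity follows from Lemma 1 and Kunen's lemma. For sufficiency, let p be the finite set of measurables below κ. If κ is not Mahlo, apply (1). Otherwise choose a successor cardinal λ < κ above all elements of p. Proposition 7, applied at λ, shows that B is recognizable from (λ,p). Now apply Proposition 5 at κ. ∎

*Proof of Theorem A.* Under GCH, a normal measure on μ < κ moves the cardinal κ exactly when κ ∈ {ν,ν⁺} for some cardinal ν of cofinality μ. For a given κ, at most one μ < κ has this property.

So for p = ∅, condition (c) holds in exactly two cases. Either κ ≤ δ₀, or δ₀ is the only measurable below κ and κ ∈ {ν,ν⁺} with cf(ν) = δ₀. This is the condition in (LS). By Theorem B, (LS) holds in every 1-small extender model.

For the converse we adapt an argument of [LSS]. Suppose that M is not 1-small and that δ = δ₀ exists in M. If (LS) holds in M, then M has a Σ₁(δ) wellorder ◁ of its reals, defined by some Σ₁-formula φ(δ,x,y).

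In M, this formula holds exactly when there is a countable iterable (A,D) such that A is a transitive ZFC⁻ model containing x and y, D is a normal measure of A on some ε, and A ⊨ φ(ε,x,y). For one direction take a countable hull, and for the other iterate D for δ steps. Hence ◁ is defined in M by a Σ¹₃ formula ψ.

The first level of M that is not 1-small is M₁^#. Thus M₁ ⊆ M. If λ is the Woodin cardinal of M₁, then 𝒫(λ) ∩ M₁ is countable in M. Choose c ∈ M Cohen generic over M₁. We claim that for reals x,y ∈ M₁[c],
$$x\lhd y\iff M_1[c]\models\text{“}\mathrm{Col}(\omega,\lambda)\text{ forces }\psi(x,y)\text{”}.$$

From right to left, choose a collapse generic in M and use Shoenfield absoluteness.

From left to right, ψ(x,y) holds in V by Shoenfield absoluteness. Let z be a witness. By Woodin's genericity iteration [St1, §7.2], there is an iteration map π: M₁ → M′ such that (c,z) is generic over M′ for a poset of size π(λ). Then M′[c,z] satisfies ψ(x,y), and it can be absorbed into a Col(ω,π(λ))-extension of M′[c]. By Shoenfield absoluteness and homogeneity, this collapse forces ψ(x,y) over M′[c]. Lifting π to an embedding M₁[c] → M′[c] proves the claim.

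So M₁[c] has an ordinal definable wellorder of its reals, and c is ordinal definable there. This contradicts the homogeneity of Cohen forcing. ∎

## 7. Proof of Theorem C

In this section κ = ω₂. We use four published results.

**(F1)** (Asperó [A].) If there is a supercompact cardinal, then some poset forces PFA together with a wellorder of H(ω₂) that is definable over H(ω₂) without parameters.

**(F2)** (König–Yoshinobu [KY].) Every <ω₂-closed forcing preserves PFA.

**(F3)** (Caicedo–Veličković [CV, proofs of Theorems 1 and 2].) There is a recursive theory T, with a constant for a ladder system on ω₁, that extends ZFC⁻ + "every set has size at most ℵ₁" and has these properties:

* BPFA implies that (H(ω₂),C) ⊨ T for every ladder system C.
* Two transitive models of T with the same ordinals and the same ladder system on ω₁ are equal.

The other axioms of T are $\mathrm{MA}_{\aleph_1}$ and the statements that, in the sense of [CV], all relevant triples of ordinals are stabilized and every real is coded by a triple.

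**(F4)** (Moore [Mo, proof of Theorem 3.1, and Lemma 4.4].) Fix a ladder system C on ω₁. Let X ⊆ Y be countable sets of ordinals with sup X < sup Y and otp(Y) a limit. Copy $C_{\mathrm{otp}(Y)}$ into Y, and let w(X,Y) be the number of its points below sup X.

For A ⊆ ω₁, say that a continuous increasing sequence $\langle X_\xi\rangle$ *follows A* if, for each limit ν in its domain and all sufficiently large ξ < ν, the values below are defined and
$$X_\nu\cap\omega_1\in A\iff w(X_\xi\cap\omega_1,X_\nu\cap\omega_1)<w(X_\xi,X_\nu).$$

Let Θ be large and regular. Consider the continuous ∈-chains $\langle N_\xi:\xi\le\alpha\rangle$, α < ω₁, of countable elementary submodels of H(Θ) such that $\langle N_\xi\cap\omega_2\rangle$ follows A. Ordered by extension, they form a proper poset. For each ν < ω₁, the chains of length greater than ν are dense.

Combining (F1) and (F3) to obtain Σ₁(ω₂) definitions is an idea from [LM]. Coding along canonical functions is used in [AF].

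Apply (F1) and then force with Add(ω₃,1). By (F2), we may assume that PFA holds, $2^{\omega_1}=\kappa$, $2^\kappa=\kappa^+$, and H(κ) has a parameter-free definable wellorder.

### Definable stationary sets

Call N ≺ H(Θ) *approachable* if it is the union of a continuous ∈-chain $\langle N_\xi:\xi<\omega_1\rangle$ of countable elementary submodels, all of whose proper initial segments belong to N.

Call S ⊆ κ *rich* if, for every large regular Θ and every x ∈ H(Θ), some approachable N contains x and has N ∩ κ ∈ S.

**Lemma 8.** There are pairwise disjoint rich sets $S_*$ and $S_\beta$ (β < κ), consisting of ordinals of cofinality ω₁, that are uniformly definable over H(κ) without parameters.

*Proof.* Use the least ladder system. For A ⊆ ω₁, let S(A) be the set of ordinals below κ of cofinality ω₁ that are the union of an ω₁-sequence following A.

Two such sequences with the same union agree on a club of ν, on which also $X_\nu\cap\omega_1=\nu$. Looking at limit points of this club, we see that S(A) ∩ S(A′) ≠ ∅ implies that A△A′ is nonstationary.

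To see that S(A) is rich, apply PFA to the poset in (F4). Meet the dense set that puts x into a model of the chain. For each ν < ω₁, also meet the dense set of chains whose restriction to ν+1 belongs to a later model of the chain. The union of the resulting chain is approachable, and its intersection with κ lies in S(A).

There are κ subsets of ω₁ that are pairwise inequivalent modulo the nonstationary ideal. Choose a κ-sequence of such sets recursively using the definable wellorder, and take the corresponding sets S(A). ∎

### The forcing

For κ ≤ β < κ⁺, fix a bijection $g_\beta:\kappa\to\beta$ and put $f_\beta(\xi)=\mathrm{otp}(g_\beta[\xi])$. Modulo a club, $f_\beta$ does not depend on the bijection.

We define an iteration $\langle\mathbb P_\alpha:\alpha\le\kappa^+\rangle$ with supports of size at most ω₁. The initial poset $\mathbb P_0={}^{<\kappa}\kappa$ adds a function h: κ → κ. Put
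$$T_\beta=\begin{cases}S_\beta&\text{if }\beta<\kappa,\\ \{\xi\in S_*:h(\xi)=f_\beta(\xi)\}&\text{if }\kappa\le\beta<\kappa^+.\end{cases}$$

At stage κ·γ, bookkeeping supplies a name for a function $x_\gamma:\kappa\to2$. The function x₀ codes the graph of h by Gödel pairing. For α = κ·γ+ι with ι < κ, put $e(\alpha)=x_\gamma(\iota)$.

Stage α adds a club disjoint from $T_{2\cdot\alpha+e(\alpha)}$. Its conditions are closed bounded sets, ordered by end extension. We say that this stage *kills* the index 2·α+e(α). All the sets $T_\beta$ consist of points of cofinality ω₁, so the iteration is σ-closed.

**Lemma 9.** Let α ≤ κ⁺ and β < κ⁺. Suppose that $p\in\mathbb P_\alpha$ forces that β is not killed before stage α. Let N be approachable and contain p, α, β and the objects defined above. Suppose that η = N ∩ κ lies in $S_\beta$ if β < κ, and in $S_*$ otherwise.

Then some q ≤ p lies in every dense open subset of $\mathbb P_\alpha$ that belongs to N, forces $\eta\in T_\beta$, and has only check names as coordinates.

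*Proof.* Let $\langle N_\xi\rangle$ witness approachability, and fix a wellorder of $\mathbb P_\alpha$ in N. Let $p_\xi$ be the least condition below p and all earlier $p_{\xi'}$ that lies in every dense open set in $N_\xi$. It exists by σ-closure. It belongs to N because the initial segments of the chain do. In particular, its support is contained in N.

The $\mathbb P_0$-coordinates of these conditions have a union with domain η. Extend this union by setting $h(\eta)=f_\beta(\eta)$ if β ≥ κ, and h(η) = 0 otherwise. This is the first coordinate of q.

Let α′ ∈ N ∩ α. The conditions $p_\xi\restriction\alpha'$ decide e(α′). For each ζ, they also decide a bound below η for $p_\zeta(\alpha')$, and they decide for each ordinal below η whether it belongs to $p_\zeta(\alpha')$. So they determine $\bigcup_\zeta p_\zeta(\alpha')$ as a ground model set $c_{\alpha'}\subseteq\eta$. By density, this set is unbounded in η. Let q(α′) be the check name for $c_{\alpha'}\cup\{\eta\}$. All other coordinates of q are trivial.

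We check by induction on α′ that q↾α′ is a condition below every $p_\xi\restriction\alpha'$. The only point to verify is that $\eta\notin T_{\beta'}$, where β′ is the index killed at a stage α′ ∈ N. We have β′ ∈ N and β′ ≠ β.

If β or β′ is less than κ, this follows from the disjointness in Lemma 8. Otherwise
$$h(\eta)=f_\beta(\eta)=\mathrm{otp}(N\cap\beta)\ne\mathrm{otp}(N\cap\beta')=f_{\beta'}(\eta).$$
So q is a lower bound of all the $p_\xi$. It forces $\eta\in T_\beta$ by construction. ∎

Every condition has an extension deciding e(0), and Lemma 9 then applies with β = 1−e(0). Since ω₁ ⊆ N, the iteration adds no ω₁-sequences of ordinals. So it preserves κ and H(κ).

The conditions made of check names are dense. Hence $\mathbb P_\alpha$ has a dense subset of size $\kappa^{\omega_1}=\kappa$ for each α < κ⁺. By the Δ-system lemma, $\mathbb P_{\kappa^+}$ is κ⁺-cc. Since $2^\kappa=\kappa^+$, the usual bookkeeping ensures that $\langle x_\gamma:\gamma<\kappa^+\rangle$ lists all of ${}^\kappa2$ in the final model.

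If β is not killed, then $T_\beta$ is stationary in the final model. To see this, put a name for a club into N. The condition q of Lemma 9 forces η into both the club and $T_\beta$. Thus, for α < κ⁺ and d < 2,
$$e(\alpha)=d\iff T_{2\cdot\alpha+d}\text{ is nonstationary}.\tag{3}$$

### The definition

Work in the final model. We first show that H(κ) is recognizable from κ. Let H be transitive of height κ, and suppose that (H,C) ⊨ T for some C. Since H thinks that all its ordinals have size at most ℵ₁, it computes ω₁ correctly. So C is a ladder system on ω₁. The forcing did not change H(κ), so (H(κ),C) ⊨ T, and (F3) gives H = H(κ). Conversely, H(κ) has the stated property.

By Lemma 8, the set $S_*$ and the sequence $\langle S_\beta:\beta<\kappa\rangle$ are therefore recognizable from κ. Nonstationarity is Σ₁(κ). So by (3), e↾κ is recognizable, and hence so is h.

For κ ≤ α < κ⁺, the right side of (3) says that there are a bijection g: κ → 2·α+d and a club D ⊆ κ such that
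$$h(\xi)\neq\mathrm{otp}(g[\xi])\quad\text{for all }\xi\in D\cap S_* .$$
This is Σ₁(κ). Since Σ₁ formulas are closed under bounded quantification, the function $\gamma\mapsto x_\gamma$ on κ⁺ is Σ₁(κ).

Identify 𝒫(κ) with ${}^\kappa2$, and order it by first occurrence in this list. The proper initial segments are exactly the sets $\{x_\gamma:\gamma<\beta\}$ for β < κ⁺. So this is a good Σ₁(κ)-wellorder.

We have shown that if δ is supercompact, then some poset forces a good Σ₁(ω₂)-wellorder of 𝒫(ω₂). The existence of such a wellorder depends only on H(ω₃), so the statement that it can be forced is Σ₂. Since $V_\delta\prec_{\Sigma_2}V$, some poset in $V_\delta$ forces it. By the Lévy–Solovay theorem, this poset preserves the supercompactness of δ. ∎
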